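# Feedback near a memoryless channel: an exact criterion and the sharp radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Chen and Wang proved that feedback does not increase the capacity of POST channels sufficiently close to a *surjective* memoryless channel $W$. We show that surjectivity is also necessary. We give an explicit radius and extend the theorem to channels that depend on the last $m$ outputs. For positive surjective $W$, the largest valid radius is asymptotic to $1/(eLm\kappa^m)$, with explicit constants $L$ and $\kappa$. For infinite memory, $1/\kappa$ is the critical decay rate. Finally, near almost every non-surjective $W$, feedback increases the capacity of almost every POST channel.

## 1. Setting and previous results

The alphabets $\mathcal X,\mathcal Y$ are finite and contain $0$, with $|\mathcal X|\ge2$ and $k=|\mathcal Y|\ge2$. Logarithms are natural. A memoryless channel $W$ is a matrix with columns $W_x=W(\cdot|x)$. Write $C_W$ for its capacity, $q$ for its optimal output law, and
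$$S=\{x:D(W_x\|q)=C_W\}$$
for its set of *active* inputs. Let $W_S$ be the submatrix of active columns.

Call $W$ *regular* if the active columns are linearly independent and the optimal input law $p$, which is then unique, is positive on $S$. This forces $|S|\ge2$. Call $W$ *surjective* if it is regular and $|S|=k$. This is equivalent to the definition in [1]. A channel is *positive* if all its entries are positive.

A channel of *order* $m\in\{1,2,\dots,\infty\}$ is a family $Q=(Q_s)_{s\in\mathcal Y^m}$ of memoryless channels, with columns $Q_{s,x}$. The state $s=(s_1,s_2,\dots)$ lists the past outputs, most recent first. Output $y$ leads to the state $ys=(y,s_1,s_2,\dots)$, truncated to length $m$. We write $\sigma_t$ for the state after $t$ uses. POST channels are the case $m=1$.

Let $C(Q)$ and $C_f(Q)$ be the capacities without and with feedback, for an initial state known to both terminals. Say that $Q$ is *within $\delta$ of $W$* if $|Q_s-W|\le\delta$ for all $s$, where $|\cdot|$ is the largest absolute entry. Define the **radius**
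$$\delta_m(W)=\sup\{\delta\le1:\ C(Q)=C_f(Q)\text{ for all order-}m\ Q\text{ within }\delta\text{ of }W\text{ and all initial states}\}.$$

Our capacities lie between the worst-case and best-case capacities of [1]. Those coincide for indecomposable, connected POST channels [1, §II]. By [1, Lemma 1], this includes the POST channels in Theorem 2 below. It also includes our POST counterexamples, which are positive. So the convention on the initial state does not affect the comparison with [1].

**Previous results.** Feedback does not increase the capacity of memoryless channels (Shannon [2]) or of additive-noise channels (Alajaji [3]). Permuter, Asnani and Weissman [4] proved the same for the binary POST$(a,b)$ channels, and showed that feedback helps for some other POST channels. The feedback capacity of POST channels is characterized in [5, 6]. To my knowledge, the best general result is the following.

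> **Theorem (Zhang, Chen and Wang [1]).** If $W$ is surjective, then $\delta_1(W)>0$.

That paper asks for an effective radius and for the most general condition under which feedback gives no gain. For non-surjective $W$ it gives two numerical examples.

## 2. New results

**Theorem 1 (exact criterion).** *For every memoryless channel $W$, the following are equivalent:*

- *(a) $W$ is surjective;*
- *(b) $\delta_1(W)>0$;*
- *(c) $\delta_m(W)>0$ for every finite $m$.*

For surjective $W$ and $x\in S$, put
$$G=W_S^{-1},\qquad \mu_x(y)=\frac{G(x,y)q(y)}{p(x)},\qquad \kappa_x=\sum_y|\mu_x(y)|,\qquad\kappa=\max_{x\in S}\kappa_x .$$
Each $\mu_x$ is a signed measure of mass one, so $\kappa\ge1$. We also use the following constants:

- $\Gamma\ge1$ is the largest absolute row sum or column sum of $G$;
- $\gamma=\min_{x\notin S}(C_W-D(W_x\|q))$, with $\gamma=\infty$ if $S=\mathcal X$;
- $p_{\min}=\min_Sp$ and $q_{\min}=\min q$, both positive;
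- $\omega(\delta)=k\delta\log\dfrac1{\delta q_{\min}}$.

**Theorem 2 (explicit radius).** *Let $W$ be surjective and $m<\infty$. Suppose $\delta\le1/e$ and*
$$\omega(\delta)\le\min\left\{\frac{\gamma}{4\Gamma},\ \frac{p_{\min}}{82\,\Gamma^2\,m\,\kappa^m}\right\}.$$
*Then every order-$m$ channel $Q$ within $\delta$ of $W$ satisfies $C(Q)=C_f(Q)=\log\lambda$. Here $\lambda$ is the spectral radius of the matrix with nonzero entries $A(s,ys)=e^{r(y,s)}$, where $r$ solves*
$$\sum_yQ_{s,x}(y)\,r(y,s)=-H(Q_{s,x})\qquad(x\in S).\tag{1}$$

If $W_S$ is positive, put $J(x,z)=\sum_yG(x,y)q(y)G(z,y)$ and
$$L_x=\frac1{p(x)}\sum_{z\in S}\min_{c\in\mathbb R}\sum_y\left|J(x,z)\log\frac{W_z(y)}{q(y)}-p(z)G(x,y)-c\right|,\qquad L=\max_{x:\,\kappa_x=\kappa}L_x .$$

**Theorem 3 (sharp radius).** *Let $W$ be surjective.*

- *(a) $\lim_{m\to\infty}\delta_m(W)^{1/m}=1/\kappa$.*
- *(b) If $W_S$ is positive, then $L>0$ and, as $m\to\infty$,*
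$$\delta_m(W)=\frac{1+o(1)}{e\,L\,m\,\kappa^m}.$$

For the binary symmetric channel with crossover probability $\alpha\in(0,\frac12)$, evaluating the constants gives
$$\delta_m\sim\frac{(1-2\alpha)^m}{e\,m\log\frac{1-\alpha}{\alpha}}.$$

For $0<\rho<1$, let $\mathcal Q(\delta,\rho)$ consist of the infinite-order channels within $\delta$ of $W$ such that $|Q_s-Q_{s'}|\le\delta\rho^j$ whenever $s,s'$ agree in their first $j\ge1$ coordinates.

**Theorem 4 (infinite memory).** *Let $W$ be surjective. If $\rho<1/\kappa$, then $C=C_f$ throughout $\mathcal Q(\delta,\rho)$ for some $\delta>0$. If $\rho>1/\kappa$, then for every $\delta>0$ this class contains a channel with $C<C_f$.*

**Theorem 5 (generic behaviour).**

- *(a) Lebesgue-almost every $W$ is positive and regular.*
- *(b) Let $W$ be positive, regular and not surjective. In some neighbourhood of $W$, the POST channels with $C=C_f$ lie in a closed null set.*
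- *(c) For all $k\ge3$ and $|\mathcal X|\ge2$, the channels $W$ in (b) form a nonempty open set.*

The abstract of [1] states, as a consequence of its theorem, that feedback gives no gain for almost all approximately memoryless POST channels with $|\mathcal X|\ge|\mathcal Y|$. Theorem 5 shows that this consequence holds for $k=2$ and fails for every $k\ge3$. The theorem of [1] itself is unaffected.

**Ideas taken from elsewhere.** Equation (1) is Muroga's device [7]. The potentials in §3 are a form of the standard dynamic-programming bound, as in [5]. Simulating the optimal output process by inverting the block channel is the method of [4] and [1]. The number $1/\kappa$ occurs as an auxiliary constant in [1], and the second half of Lemma 2 is an order-$m$ version of the necessity part of [1, Theorem 2]. The factor $1/e$ in Theorem 3 is the threshold of the one-dimensional hard-rod gas at negative activity. The induction in §6.1 is modelled on the local-lemma inductions used for that model [8, 9].

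## 3. Potentials

A *potential* for $Q$ is a bounded function $r(y,s)$ whose *slack*
$$d(x,s)=\sum_yQ_{s,x}(y)r(y,s)+H(Q_{s,x})$$
is nonnegative for all $x,s$. For a given initial state, define
$$\Xi_n=\sum_{y^n}\exp\sum_{t=1}^nr(y_t,\sigma_{t-1}),\qquad R_n(y^n)=\frac1{\Xi_n}\exp\sum_{t=1}^nr(y_t,\sigma_{t-1}),\qquad \Lambda=\liminf_n\frac{\log\Xi_n}n .$$
A *strategy* is a sequence of maps $y^{t-1}\mapsto x_t$.

**Lemma 1.** *Every potential satisfies $C_f\le\Lambda$. Suppose that for each $n$ some random strategy has zero slack almost surely and has output law at most $BR_n$, with $B$ independent of $n$. Then $C_f=\Lambda$. If these strategies do not use feedback, then also $C=\Lambda$.*

*Proof.* Put $d_t=d(X_t,\sigma_{t-1})$. Under any strategy, the variables
$$\xi_t=\log Q_{\sigma_{t-1},X_t}(Y_t)-r(Y_t,\sigma_{t-1})+d_t$$
are martingale differences with uniformly bounded variance. Hence $|\sum_{t\le n}\xi_t|\le n^{2/3}$ with probability $1-o(1)$, uniformly over strategies. The output law $P_f$ of a deterministic strategy $f$ satisfies
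$$\log\frac{P_f(Y^n)}{R_n(Y^n)}=\log\Xi_n+\sum_t\xi_t-\sum_td_t.\tag{2}$$

Thus $P_f(E)\le o(1)+e^{n^{2/3}}\Xi_nR_n(E)$ for every event $E$. Averaging over the decoding sets, a code with $N$ messages succeeds with probability at most $o(1)+e^{n^{2/3}}\Xi_n/N$. So $C_f\le\Lambda$.

Under the additional hypothesis, (2) shows that the information density between the random strategy and $Y^n$ is at least $\log\Xi_n-\log B-n^{2/3}$ with probability $1-o(1)$. Random coding with independent strategies and threshold decoding achieves every rate below $\Lambda$. ∎

Now let $m<\infty$ and $A(s,ys)=e^{r(y,s)}$. Since $A^m$ is positive, $A$ has a Perron eigenvalue $\lambda$ with a positive right eigenvector $h$. Moreover $\Xi_n\asymp\lambda^n$, so $\Lambda=\log\lambda$. Define the probability vectors
$$\hat q_s(y)=\frac{e^{r(y,s)}h(ys)}{\lambda h(s)}.$$
Let $\hat q^{(n)}_s$ be the law of $n$ outputs generated by this kernel from state $s$. Call $r$ *tight* if each $\hat q_s$ is a mixture of columns $Q_{s,x}$ with $d(x,s)=0$.

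**Lemma 2.** *If $r$ is tight, then $C_f=\log\lambda$. If in addition $C=C_f$ for some initial state, then for every $n$ and $s$ there is a law on $\mathcal X^n$ which, used from $s$ without feedback, has zero slack almost surely and output law $\hat q_s^{(n)}$.*

*Proof.* For the first claim, use the mixture weights as a feedback policy in Lemma 1.

For an input law used from $s$ without feedback, define its cost to be
$$\sum_{t\le n}\mathbb E\,d_t+D(P_{Y^n}\|\hat q_s^{(n)}).$$
Substituting the definition of $\hat q$ gives
$$I(X^n;Y^n)=n\log\lambda-\text{cost}+O(1).\tag{3}$$
Let $\Delta_n$ be the least cost over all input laws and initial states. It is attained, by compactness.

Conditioned on the first $n$ outputs, the remaining inputs have some law, and the remaining outputs arise from it without feedback, starting from $\sigma_n$. The chain rule therefore gives $\Delta_{n+n'}\ge\Delta_n+\Delta_{n'}$. If any $\Delta_n$ were positive, (3) and Fano's inequality would give $C<\log\lambda$.

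Hence there is a zero-cost law of length $m+n$. Its first $m$ outputs lead to any prescribed state $s$ with positive probability, because $\hat q>0$. Conditioning on those outputs gives the required law. ∎

## 4. Simulation by signed measures

In this section $W$ is surjective and $Q$ is within $\delta\le1/e$ of $W$. We assume $\omega=\omega(\delta)\le\min\{1/(2\Gamma),\gamma/(4\Gamma)\}$. Let $G_s$ be the inverse of the matrix formed by the columns of $Q_s$ in $S$, and define $r$ by (1). For $x\in S$, put
$$M_x(s,y)=\frac{G_s(x,y)\,e^{r(y,s)-C_W}}{p(x)},\qquad\varepsilon=\sup_{x,s}\sum_y|M_x(s,y)-\mu_x(y)|.$$

**Lemma 3.** *The inverses exist, $r$ is a potential whose slack vanishes exactly on $S$, and $\varepsilon\le10\Gamma^2\omega/p_{\min}$.*

*Proof.* In both the row-sum and the column-sum norm, the perturbation of $W_S$ has norm at most $k\delta\le\omega$. The Neumann series gives $\|G_s\|\le2\Gamma$ and $\|G_s-G\|\le2\Gamma^2\omega$.

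If $a,b\in[0,1]$ and $|a-b|\le\delta$, then $|a\log a-b\log b|\le\delta\log(1/\delta)$. Hence $|D(Q_{s,x}\|q)-D(W_x\|q)|\le\omega$ for every $x$.

Put $u_s=r(\cdot,s)-\log q-C_W$. Then
$$d(x,s)=Q_{s,x}\cdot u_s+C_W-D(Q_{s,x}\|q).$$
This vanishes on $S$, so $|u_s|\le2\Gamma\omega\le1$. Off $S$ it is at least $\gamma-\omega-2\Gamma\omega>0$. Finally, $M_x(s,y)=G_s(x,y)q(y)e^{u_s(y)}/p(x)$ and $|e^{u_s(y)}-1|\le4\Gamma\omega$. Therefore $p_{\min}\varepsilon\le8\Gamma^2\omega+2\Gamma^2\omega$. ∎

If $\varepsilon<1$, the vector $G_se^{r(\cdot,s)}$ is positive. After normalization it satisfies the Kuhn–Tucker conditions for the memoryless channel $Q_s$, so it is the optimal input $p_{Q_s}$. This gives Muroga's formulas
$$\sum_ye^{r(y,s)}=e^{C_{Q_s}},\qquad\sum_yM_x(s,y)=e^{C_{Q_s}-C_W}\,\frac{p_{Q_s}(x)}{p(x)}.\tag{4}$$

Fix an initial state and inputs $x_1,x_2,\ldots\in S$. Define signed measures $\nu_t$ on states as follows. The measure $\nu_0$ is the point mass at the initial state, and $\nu_t$ is obtained by sending mass $\nu_{t-1}(s)M_{x_t}(s,y)$ from $s$ to $ys$. Write $Z_t$ for the total mass of $\nu_t$ and $\nu_t^{[j]}$ for its marginal on the first $j$ coordinates. For measures, $\|\cdot\|$ is the $\ell^1$ norm.

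**Lemma 4.**

- *(i) If $Z_n\ge0$ for all $n$ and all $x^n\in S^n$, then $C=C_f=\Lambda$.*
- *(ii) Let $m<\infty$, and let $m\varepsilon$ be sufficiently small in terms of $W$. Normalize $\min h=1$. Then $h=1+O(m\varepsilon)$. If $\langle\nu_n,h\rangle<0$ for some initial state and some $x^n$, then $C<C_f$ for every initial state.*

*Proof.* The block channel on $S^n$ has inverse $G^{(n)}(x^n,y^n)=\prod_tG_{\sigma_{t-1}}(x_t,y_t)$. Indeed, the $(y^n,\tilde y^n)$ entry of the product of the two matrices is
$$\prod_t\sum_{x\in S}Q_{\sigma_{t-1},x}(y_t)\,G_{\tilde\sigma_{t-1}}(x,\tilde y_t).$$
It equals one if $y^n=\tilde y^n$. Otherwise the factor at the first disagreement is zero.

(i) We have $(G^{(n)}R_n)(x^n)=e^{nC_W}\,\Xi_n^{-1}Z_n\prod_tp(x_t)\ge0$. This vector has mass one, because its image $R_n$ under the block channel does. Apply Lemma 1.

(ii) The columns of $G_s$ and $G$ sum to one. Hence
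$$\bar A:=e^{-C_W}A=\sum_{x\in S}p(x)M_x=P+E,\tag{5}$$
where $P(s,ys)=q(y)$ and every absolute row sum of $E$ is at most $\varepsilon$. Exactly one path of length $m$ joins any two states, so $\bar A^m(s,s')=q^{\otimes m}(s')(1+O(m\varepsilon))$. This gives $h=1+O(m\varepsilon)$.

The weight $(G_s\hat q_s)(x)$ is a positive multiple of $\sum_yM_x(s,y)h(ys)=1+O(m\varepsilon)$. So $r$ is tight. If $C=C_f$, the input law in Lemma 2 is supported on $S^n$ and must equal $G^{(n)}\hat q^{(n)}_{\sigma_0}$. Its entry at $x^n$ is a positive multiple of $\langle\nu_n,h\rangle$, which therefore cannot be negative. ∎

**Lemma 5.** *Suppose $M_x(s,y)=\mu_x(y)+\sum_{i\ge0}g_{x,i}(s,y)$, where $g_{x,i}$ depends on $s$ only through its first $i$ coordinates and $\sum_y|g_{x,i}(s,y)|\le\varepsilon_i$. If, for some $K>\kappa$,*
$$\theta:=\sum_i\varepsilon_iK^i\le\frac{K-\kappa}{K+1},$$
*then every $Z_t$ is positive.*

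*Proof.* We show by induction that $Z_t>0$ and $\|\nu_t^{[j]}\|\le K^jZ_t$ for all $j$. This holds for $t=0$. If it holds for $t-1$, then
$$Z_t\ge Z_{t-1}-\sum_i\varepsilon_i\|\nu_{t-1}^{[i]}\|\ge(1-\theta)Z_{t-1}>0 .$$
For $j\ge1$,
$$\|\nu_t^{[j]}\|\le\kappa\|\nu_{t-1}^{[j-1]}\|+\sum_i\varepsilon_i\|\nu_{t-1}^{[\max(i,j-1)]}\|\le(\kappa+\theta)K^{j-1}Z_{t-1}.$$
Since $\kappa+\theta\le K(1-\theta)$, the induction closes. ∎

**Proof of Theorem 2.** Lemma 3 and $30e<82$ give $\varepsilon\le1/(3em\kappa^m)$. Apply Lemma 5 with the single term $i=m$ and $K=\kappa(1+1/m)$. Since $K+1\le3\kappa$,
$$\varepsilon K^m\le\frac1{3m}\le\frac{K-\kappa}{K+1}.$$
Lemma 4(i) finishes the proof. ∎

**Proof of Theorem 4 for $\rho<1/\kappa$.** Let $s^{(i)}$ be $s$ with all coordinates after the $i$th replaced by $0$. Take
$$g_{x,0}=M_x(s^{(0)},\cdot)-\mu_x,\qquad g_{x,i}=M_x(s^{(i)},\cdot)-M_x(s^{(i-1)},\cdot)\quad(i\ge1).$$
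Near $W$, the vector $M_x(s,\cdot)$ is a smooth function of the entries and column entropies of $Q_s$. A change of size $u$ in $Q_s$ therefore changes it by $O(\omega(u))$. So the series sums to $M_x-\mu_x$, with $\varepsilon_0=O(\omega(\delta))$ and $\varepsilon_i=O(\omega(2\delta\rho^{i-1}))$ for $i\ge1$.

Fix $K\in(\kappa,1/\rho)$. Then $\sum_i\varepsilon_iK^i\to0$ as $\delta\to0$, and Lemmas 5 and 4(i) apply. ∎

## 5. A nondegeneracy lemma

Both the sharp constant and the converse need the fact that the optimal input law can be moved while the capacity stays fixed.

**Lemma 6.** *Let $W$ be regular, with $W_S$ positive. Then nearby channels are regular with the same active set, and $C_W$ and $p$ are analytic functions of the active columns. For every $x\in S$, the differentials $dC_W$ and $dp(x)$ are linearly independent.*

*Proof.* The matrix $F(x,z)=\sum_yW_x(y)W_z(y)/q(y)$ on $S\times S$ is positive definite and satisfies $Fp=\mathbf1$. Consider the equations $D(W_z\|Wp)=C_W$ for $z\in S$, together with $\sum p=1$. Their linearization in $(p,C_W)$ is $F\,dp+dC_W\mathbf1=0$ and $\sum dp=0$. Pairing with $p$ shows that it has only the zero solution. The implicit function theorem and continuity give the first claim.

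Fix $x\in S$. Put $J=F^{-1}$ and $T=\sum_zJ(x,z)W_z/q$. Then
$$W_z\cdot T=1\{z=x\},\qquad \mathbb E_qT=p(x),\qquad \mathbb E_qT^2=J(x,x),\qquad J\mathbf1=p .$$
In particular $T$ is not constant. Perturb the column $z\in S$ in a zero-sum direction $v$. Differentiating the equations gives
$$F\,dp+dC_W\mathbf1=\Big(v\cdot\log\frac{W_z}q\Big)e_z-p(z)W_S^{\mathsf T}(v/q).$$
Pairing with $p$, and separately applying $J$, we obtain
$$dC_W=p(z)\,v\cdot\log\frac{W_z}q,\qquad dp(x)+p(x)\,dC_W=v\cdot\Big(J(x,z)\log\frac{W_z}q-p(z)T\Big).\tag{6}$$

Since $W_z\ne q$, we have $dC_W\ne0$. Suppose that $dp(x)=\tau\,dC_W$. By (6), for each $z\in S$,
$$T=c_z\log(W_z/q)+\text{constant},\qquad c_z=J(x,z)/p(z)-p(x)-\tau .$$
Thus $c_z\ne0$ and $W_z\propto q\,e^{T/c_z}$. The mean of $T$ is strictly monotone along this exponential family, and it is zero under each $W_z$ with $z\ne x$. Those columns must then coincide, so $S=\{x,z\}$.

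Now $T$ is an affine function of $W_x/q$ and also of $\log(W_x/q)$. It therefore takes exactly two values. Let $\Omega$ be the set where it is larger. Let $a<w<b$ be the masses of $\Omega$ under $W_z$, $q$ and $W_x$. Then $T=(1_\Omega-a)/(b-a)$ and $p(x)=(w-a)/(b-a)$.

Put $u=\operatorname{logit}b-\operatorname{logit}w>0$ and $u'=\operatorname{logit}w-\operatorname{logit}a>0$. The exponential form of the columns gives
$$c_x-c_z=\frac{1/u+1/u'}{b-a}.$$
The definition of $c_x,c_z$ gives
$$c_x-c_z=\frac{J(x,x)}{p(x)}-\frac{J(x,z)}{p(z)}=\frac{\operatorname{Var}_qT}{p(x)p(z)}=\frac{w(1-w)}{(w-a)(b-w)}.$$
Consequently
$$\frac1u+\frac1{u'}=\frac{w(1-w)}{b-w}+\frac{w(1-w)}{w-a}=\frac1{e^u-1}+\frac1{e^{u'}-1}+1 .$$
This contradicts $\frac1{e^u-1}+\frac12=\frac12\coth\frac u2>\frac1u$. ∎

## 6. The sharp radius

In §§6.1–6.2, $W$ is surjective and $W_S$ is positive. Each row of $G$ is orthogonal to a positive column, so it has a negative entry. Thus $\kappa>1$. Smoothness gives $\varepsilon=O(\delta)$.

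In this case the matrix $J$ of Lemma 6 is the one defined in §2, and $T=G(x,\cdot)$. By (6) and $\ell^1$–$\ell^\infty$ duality, $L_x$ is the largest derivative of $C_W+\log p(x)$ in a direction $U$ with $|U|\le1$ and zero column sums, supported on the active columns. Lemma 6 gives $L_x>0$. By (4),
$$b_x(s):=\sum_yM_x(s,y)-1=d\big(C_W+\log p(x)\big)[Q_s-W]+O(\delta^2).\tag{7}$$
By the definition of $\nu_t$,
$$Z_{t+1}-Z_t=\langle\nu_t,b_{x_{t+1}}\rangle .\tag{8}$$

Write $\mu_{(t)}=\mu_{x_t}$ for $t\ge1$. Extend the initial state arbitrarily into the past. For $t\le0$, let $\mu_{(t)}$ and $\nu_t$ be the point masses at the output and the state at time $t$, so that $Z_t=1$.

The measure $\nu_t^{[j]}$ differs from $\mu_{(t)}\otimes\nu_{t-1}^{[j-1]}$ by at most $\varepsilon\|\nu_{t-1}\|$. Iterating, for $j\le m$,
$$\big\|\nu_t^{[j]}-Z_{t-j}\,\mu_{(t)}\otimes\cdots\otimes\mu_{(t-j+1)}\big\|\le\varepsilon\sum_{i=0}^{j-1}\kappa^i\|\nu_{t-1-i}\|.\tag{9}$$

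Fix $a>0$ and take $\delta=a/(Lm\kappa^m)$, with $m$ large. Put
$$w_t=\kappa^{-m}\|\nu_t\|,\qquad\pi_t=\kappa^{-m}\prod_{i=t-m+1}^t\|\mu_{(i)}\|\le1,\qquad a_t=m\kappa^m\max_s|b_{x_{t+1}}(s)|,$$
with $a_t=0$ for $t<0$. By (7)–(9), there is a constant $B=B(W,a)$ such that
$$w_t\le\pi_t|Z_{t-m}|+\frac Bm\max_{t-m\le i<t}w_i,\qquad|Z_{t+1}-Z_t|\le\frac{a_tw_t}m,\qquad a_t\le B.\tag{10}$$
Moreover, $a_t\le a+o(1)$ whenever $\kappa_{x_{t+1}}=\kappa$. These bounds are uniform in $Q$, the initial state, the inputs and $t$.

### 6.1 Theorem 3(b): no gain when $a<1/e$

Put $\eta=3eB/m$, and take $m$ so large that $e+\eta\le3$. We prove by induction that
$$Z_t>0,\qquad w_t\le(e\pi_t+\eta)Z_t.\tag{11}$$
This holds for $t\le0$, where $w_t=\pi_t$. Suppose it holds up to time $t$. Then for $i\le t$,
$$Z_{i+1}\ge(1-\theta_i)Z_i,\qquad\theta_i:=\frac{a_i(e\pi_i+\eta)}m\le\frac{3B}m .$$

Choose $\zeta\in(0,1)$ such that $\kappa_x\le\zeta\kappa$ whenever $\kappa_x<\kappa$. List the nonnegative indices $i\in[t-m+1,t]$ with $\kappa_{x_{i+1}}<\kappa$ as $i_1<i_2<\cdots$. The product defining $\pi_{i_j}$ includes the positions $i_1+1,\dots,i_{j-1}+1$, so $\pi_{i_j}\le\zeta^{j-1}$. Therefore
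$$\sum_{i=t-m+1}^t\theta_i\le e\,(a+o(1))+B\eta+\frac{eB}{m(1-\zeta)}=ea+o(1).$$

Since $ea<1$ and each $\theta_i$ is $O(1/m)$, the product of the factors $1-\theta_i$ over this window is at least $1/e$ for large $m$. Hence $Z_{t+1}>0$, and $Z_i\le eZ_{t+1}$ for $t-m+1\le i\le t$. Now (10) gives
$$w_{t+1}\le e\pi_{t+1}Z_{t+1}+\frac{3eB}mZ_{t+1},$$
which is (11) at time $t+1$. Lemma 4(i) gives $C=C_f$.

### 6.2 Theorem 3(b): a gain when $a>1/e$

Choose $x$ with $\kappa_x=\kappa$ and $L_x=L$, and a direction $U$ attaining $L_x$. Write $\mu=\mu_x$. Put $\operatorname{sg}(y)=1$ if $\mu(y)\ge0$, and $\operatorname{sg}(y)=-1$ otherwise. Define
$$\chi(s)=\prod_{j=1}^m\operatorname{sg}(s_j),\qquad Q_s=W-\delta\chi(s)U .$$
For large $m$ this is a channel. Take the constant input sequence $x,x,\dots$. We have $b_x=-\delta L\chi+O(\delta^2)$ and $\langle\mu^{\otimes m},\chi\rangle=\kappa^m$.

*Step 1: a scaling limit.* For $m\ge2B$, (10) gives $\max_{i\le t}w_i\le2\max_{i\le t}|Z_i|$, and then $\max_{i\le t}|Z_i|\le(1+2B/m)^t$. So $Z_t$ and $w_t$ are bounded on $t\le\tau m$, for any fixed $\tau$.

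For $0\le t<m$ we have $\|\nu_t\|\le(\kappa+\varepsilon)^t$. Summing (8) gives $Z_t=1+O(1/m)$ for $t\le m$. For $m\le t\le\tau m$, (8) and (9) give
$$Z_{t+1}-Z_t=-\frac amZ_{t-m}+O(m^{-2}).$$
Induction over successive blocks of length $m$ now shows that $Z_t=f(t/m)+O(1/m)$, where $f$ is the continuous solution of
$$f=1\text{ on }[0,1],\qquad f'(\tau)=-af(\tau-1)\quad(\tau>1).$$

*Step 2: $f$ takes a negative value.* This is classical, and we include the argument. Suppose $f\ge0$. Then $f$ is bounded, and its Laplace transform is $1/(u+ae^{-u})$ for $\operatorname{Re}u>0$. On the real axis the denominator is at least $1+\log a>0$.

By Landau's theorem [10, Ch. II], a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. So the transform converges for every real $u$ and equals this expression. The expression tends to $0$ as $u\to-\infty$. But for $u\le0$ the transform is at least $\int_0^1e^{-u\tau}d\tau\ge1$, a contradiction.

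*Step 3: the boundary factor.* Choose $\tau$ with $f(\tau)<0$, and put $n=\lfloor\tau m\rfloor$. By (9), $\|\nu_n^{[j]}\|=O(\kappa^j)$ for $j\le m$. In the notation of (5), $\|\nu_nP^j\|=\|\nu_n^{[m-j]}\|$ and $\nu_nP^m=Z_nq^{\otimes m}$. The identity $\bar A^m-P^m=\sum_{j<m}P^jE\bar A^{m-1-j}$ gives
$$\|\nu_n\bar A^m-Z_nq^{\otimes m}\|=O(\varepsilon\kappa^m)=O(1/m).$$
Since $h\to1$ uniformly, $\langle\nu_n\bar A^m,h\rangle\to f(\tau)<0$. This quantity is a positive multiple of $\langle\nu_n,h\rangle$, so Lemma 4(ii) gives $C<C_f$.

Together with §6.1, this proves Theorem 3(b). ∎

### 6.3 Theorem 3(a) and the rest of Theorem 4

Now $W$ is any surjective channel. Theorem 2 gives $\delta_m\ge c\,m^{-2}\kappa^{-m}$ for some $c=c(W)>0$. As $\delta_m\le1$, this settles the case $\kappa=1$.

Let $\kappa>1$. Choose $\mu=\mu_x$ with $\kappa_x=\kappa$, define $\operatorname{sg}$ as above, and put $\beta=\sum_yq(y)\operatorname{sg}(y)$. Since $\mu$ takes both signs, some $y^\circ$ satisfies $\beta\mu(y^\circ)\ge0$. Put
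$$\delta=m\kappa^{-m},\qquad\Omega=\Big\{s:\ s_m=y^\circ,\ \prod_{j<m}\operatorname{sg}(s_j)=1\Big\}.$$
Let $Q_s=W':=(1-\delta)W+\delta q\mathbf1^{\mathsf T}$ on $\Omega$, and $Q_s=W$ elsewhere.

Lemma 3 gives $\varepsilon=O(m^2\kappa^{-m})$. Convexity of mutual information in the channel gives $C_{W'}\le(1-\delta)C_W$. So by (4), $E\mathbf1=-\vartheta1_\Omega$, with $\vartheta\ge\delta C_W/2$ for large $m$.

Start from a state with $s_1=y^\circ$ and $s_j\ne y^\circ$ for $j\ge2$, and use the constant input $x$. The first $m-1$ steps all use $W$. Thus $\nu:=\nu_{m-1}$ is $\mu^{\otimes(m-1)}$ on the first $m-1$ coordinates, with last coordinate $y^\circ$. It follows that
$$\nu(\Omega)=\frac{1+\kappa^{m-1}}2,\qquad(\nu P^j)(\Omega)=\mu(y^\circ)\,\frac{1+\beta^j\kappa^{m-1-j}}2\quad(1\le j<m).$$
The sum $\sum_{j=1}^{m-1}(\beta/\kappa)^j$ has the sign of $\beta$. So these $m$ numbers add up to at least $\kappa^{m-1}/2-O(m)$.

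Expand $(P+E)^m$ to first order and use $h=1+O(m\varepsilon)$. This gives
$$\langle\nu\bar A^m,h\rangle=1-\vartheta\sum_{j<m}(\nu P^j)(\Omega)+O(m\varepsilon+\kappa^mm^2\varepsilon^2)\le1-\frac{mC_W}{4\kappa}+o(1).$$
This is negative for large $m$. By Lemma 4(ii), $C<C_f$, so $\delta_m\le m\kappa^{-m}$. This proves Theorem 3(a).

Regard these examples as infinite-order channels. States agreeing in their first $j$ coordinates give channels differing by at most $m\kappa^{-m}$ if $j<m$, and equal channels if $j\ge m$. If $\rho>1/\kappa$, the examples therefore lie in any prescribed $\mathcal Q(\delta',\rho)$ for large $m$. This completes Theorem 4. ∎

## 7. Non-surjective channels

In this section $m=1$. We use the standard fact that an optimal input law of minimal support has linearly independent columns on its support. Otherwise one could move it along a linear dependence, keeping $q$ fixed, until a coordinate vanished.

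### Proof of Theorem 5

**(a)** Almost every $W$ is positive. Let $I$ be a minimal support of an optimal input law. Then $W$ is regular unless some $x\notin I$ is active. In that case $D(W_x\|q_I)=C_{W_I}$, where $q_I$ is the optimal output law of the subchannel $W_I$. For fixed $I$, $x$ and $W_I$, this confines $W_x$ to a level set of a strictly convex function, which is null. Apply Fubini's theorem and take the finite union over $I$ and $x$.

**(c)** Take two distinct positive columns. Set all other columns equal to the optimal output law of this two-input channel. The result is positive and regular, with $|S|=2<k$. Openness follows from Lemma 6.

**(b)** For $Q$ near $W$, we seek laws $p_s$ on $S$, a function $V$ on $\mathcal Y$ with $V(0)=0$, and a number $\ell$, such that
$$D(Q_{s,x}\|q_s)+Q_{s,x}\cdot V=\ell+V(s)\quad(x\in S,\ s\in\mathcal Y),\qquad q_s:=\sum_{x\in S}p_s(x)Q_{s,x}.\tag{12}$$
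This is a square analytic system. At $Q=W$ it has the solution $p_s=p$, $V=0$, $\ell=C_W$. With $F$ as in Lemma 6, its linearization there is
$$-F\,dp_s+W_S^{\mathsf T}dV=(d\ell+dV(s))\mathbf1,\qquad\textstyle\sum_xdp_s(x)=0 .$$
Pairing with $p$ gives $q\cdot dV=d\ell+dV(s)$ for every $s$. Hence $dV=0$, $d\ell=0$ and $dp_s=0$. So (12) has a locally unique solution, analytic in $Q$.

The function $r(y,s)=\log q_s(y)+\ell+V(s)-V(y)$ has zero slack on $S$, and positive slack off $S$ by continuity. It is a tight potential, with $h=e^V$ and $\hat q_s=q_s$.

Since $|S|<k$, some unit vector $e_{y^*}$ lies outside the span of the columns of $W_S$. Fix a state $s\ne y^*$. Suppose $C(Q)=C_f(Q)$, and apply Lemma 2 with $n=2$ from $s$. Linear independence of the active columns forces $\Pr(X_2=x\mid Y_1=y)=p_y(x)$. As there is no feedback,
$$q_s(y)\,p_y(x)=\Pr(Y_1=y,X_2=x)=\sum_{z\in S}\Pr(X_1=z,X_2=x)\,Q_{s,z}(y).$$
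Thus for each $x\in S$, the vector $v_x=(q_s(y)p_y(x))_y$ lies in the span of the $Q_{s,z}$, $z\in S$.

Let $\Phi(Q)$ be the sum over $x\in S$ of the Gram determinant of $v_x$ together with these columns. It is analytic on a small ball around $W$, and it vanishes whenever $C=C_f$. The zero set of a nonzero analytic function is closed and null, so it remains to show that $\Phi\not\equiv0$.

By Lemma 6, there are channels $W'$ arbitrarily close to $W$ with the same capacity and active set, and with optimal input $p'\ne p$. Put $Q_{y^*}=W'$, and use $W$ in all other states. Then (12) is solved by $V=0$, $\ell=C_W$ and the memoryless optimal inputs. Hence
$$v_x=p(x)\,q+q(y^*)\big(p'(x)-p(x)\big)e_{y^*}.$$
For some $x$, this lies outside the span of the columns of $W_S$. So $\Phi(Q)>0$. ∎

### Proof of Theorem 1

Theorem 2 gives (a)⇒(c), and (c)⇒(b) is trivial. We show that every non-surjective $W$ lies in $\mathcal F=\{W:\delta_1(W)=0\}$. This set is closed, because $\delta_1(W')\ge\delta_1(W)-|W-W'|$.

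We use the following consequence of Lemma 2.

> (†) Let $Q$ be a positive POST channel with a tight potential and $C=C_f$. Then each $\hat q_s$ is a mixture of columns $Q_{s,x}$ whose inputs $x$ have zero slack in *every* state.

To see this, take $n=2$. If $\Pr(X_2=x)>0$, then positivity and the absence of feedback give $\Pr(X_2=x,Y_1=y)>0$ for every $y$. So $d(x,y)=0$ for every $y$. Conditioning on $Y_1=s$ gives the mixture.

**Case 1: $C_W=0$.** All columns equal $q$. Since $\mathcal F$ is closed, we may assume $q>0$. For small $v>0$, put $V(s)=v\,1\{s=0\}$ and
$$\phi(u)=D(u\|q)+v\,(u(0)-q(0)),\qquad r(y,s)=\log q(y)+vq(0)+V(s)-V(y).$$
For any $Q$, the slack is $d(x,s)=V(s)-\phi(Q_{s,x})$, and $\hat q_s=q$.

On the line through $q$ and $e_0$, the function $\phi$ vanishes at $q$ and has nonzero derivative there. For small $v$, this line contains positive laws $u^+,u^-$ on opposite sides of $q$ with $\phi(u^\pm)=v$, and a positive law $u^\circ$ with $\phi(u^\circ)<0$. All three can be taken to tend to $q$ as $v\to0$. Define the columns of $Q$ by this table.

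| | $x=0$ | $x\ne0$ |
|---|---|---|
| $s=0$ | $u^+$ | $u^-$ |
| $s\ne0$ | $q$ | $u^\circ$ |

Then $r$ is a tight potential. Only $x=0$ has zero slack in every state, and $Q_{0,0}\ne q$. By (†), $C<C_f$. So $W\in\mathcal F$.

**Case 2: $C_W>0$.** We first reduce to $q>0$. If $N=\{y:q(y)=0\}$ is nonempty, every column vanishes on $N$. Replace each $W_x$ by $(1-\eta)W_x+\eta u$, where $u$ is uniform on $N$. This multiplies mutual information by $1-\eta$ and makes the optimal output law positive. All new columns give $N$ the same mass, so their rank is less than $k$ and the new channel is not surjective. By closedness, we may therefore assume $q>0$.

Let $\tilde p$ be any optimal input law, with support $I$. For small $\eta>0$, define a channel $W^I$ with columns $q+t_x(W_x-q)$ as follows.

- For $x\in I$, choose $t_x\in(0,1)$ so that the divergence from $q$ is $C_W-\eta$. Convexity gives $t_x\ge1-\eta/C_W$.
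- For $x\notin I$, take $t_x=1-2\eta/C_W$. The divergence is then at most $C_W-2\eta$.

The weights proportional to $\tilde p(x)/t_x$ produce the output law $q$. So $W^I$ is positive, has capacity $C_W-\eta$, optimal output $q$ and active set exactly $I$, and tends to $W$ as $\eta\to0$. Its columns in $I$ span the same space as those of $W$.

Now choose $\tilde p$ with minimal support $I$. Then $W^I$ is regular. If $|I|<k$, Theorem 5(b) gives $W^I\in\mathcal F$, and hence $W\in\mathcal F$.

If $|I|=k$, then since $W$ is not surjective, some $x'\notin I$ is active for $W$. Write $W_{x'}=\sum_{x\in I}c_xW_x$, so that $\sum c_x=1$. Move $\tilde p$ in the direction $e_{x'}-c$ until a coordinate in $I$ vanishes. This gives an optimal law whose support $I'$ does not contain $I$.

Put $Q_0=W^I$ and $Q_s=W^{I'}$ for $s\ne0$. Then $r(y,s)=\log q(y)+C_W-\eta$ is a tight potential with $\hat q_s=q$. The inputs with zero slack in every state form the proper subset $I\cap I'$ of $I$. But the unique representation of $q$ by the columns of $W^I$ in $I$ uses all of them. By (†), $C<C_f$. Letting $\eta\to0$ gives $W\in\mathcal F$. ∎
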